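# Reconstructing convex lattice sets from X-rays in arbitrary directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that reconstructs a planar convex lattice set from its X-rays in any set of at least two lattice directions. It also counts the solutions exactly. Polynomial-time reconstruction was previously known only for direction sets that force uniqueness, which excludes every set of two or three directions, or for restricted shapes. We start from the anchored 2SAT encoding of Chrobak and Dürr. We show that the satisfying assignments of such a formula correspond to monotone lattice paths, and that convexity amounts to avoiding polynomially many subpaths.

## 1. Introduction

We represent a direction by a nonzero linear form $\ell$ on $\mathbb R^2$. The *X-ray* of a finite set $F$ in this direction is the function $s\mapsto |F\cap \ell^{-1}(s)|$. A finite set $F\subseteq G$ is *$G$-convex* if $F=G\cap\operatorname{conv}F$. A *convex lattice set* is a $\mathbb Z^2$-convex set.

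An *instance* consists of pairwise non-proportional rational forms $\ell_1,\dots,\ell_m$ and prescribed X-rays $f_1,\dots,f_m$. Each $f_d$ is given by listing the pairs $(s,f_d(s))$ with $f_d(s)\ne0$ in binary. The problem is to find a convex lattice set with these X-rays.

### Previous results

- Without convexity, the problem is polynomial for two directions and NP-complete for three or more [10]. With convexity along rows and columns only, it is NP-complete for the two axis directions [14].
- Connected sets that are convex along rows and columns can be reconstructed from the two axis directions in polynomial time. This is due to Barcucci, Del Lungo, Nivat and Pinzani [3]. Chrobak and Dürr [5] gave a direct reduction to 2SAT.
- Gardner and Gritzmann [9] proved that convex lattice sets are uniquely determined by their X-rays in any seven pairwise nonparallel lattice directions, and in certain sets of four. Three directions never suffice.
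- Brunetti and Daurat [4] gave a polynomial algorithm for convex lattice sets for such uniqueness-forcing direction sets. It solves a relaxation and relies on the uniqueness of the answer.
- Gerard [12] gave a polynomial algorithm for one direction. For the two axis directions he gave one for "fat" sets, a subclass defined by the positions of the extreme points. He describes the general two-axis case as a twenty-year-old open question; see also [6].

To my knowledge, the complexity was not known for any set of two or three directions, nor for the sets of four to six directions that fail to give uniqueness.

### New results

**Theorem 1.** There is a deterministic polynomial-time algorithm that, given any instance with $m\ge2$, counts the convex lattice sets with the prescribed X-rays. Given an index $j$, it also outputs the $j$-th such set in a fixed order. The directions and their number are part of the input.

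Thus existence, reconstruction, uniqueness testing and uniform sampling are all tractable. The main argument does not use the lattice.

**Theorem 2.** Given an instance and any set $G\subset\mathbb Q^2$ of $N$ points, one can count the $G$-convex sets with the prescribed X-rays, and output the $j$-th one, in time $N^{2m+1}$ times a polynomial in the input length.

The exponents are large, and I have not tried to optimize them.

### Method

Chrobak and Dürr guess a few anchor points and express both monotonicity of the corner regions and the line sums by 2-clauses. Section 2 does this for arbitrary directions, in the spirit of [4]. The resulting formula does not enforce convexity, and it may have exponentially many models.

The new step is to determine the structure of all its models. Each direction pairs up the undetermined points, as in [3]. We construct two linear orders on which all these pairings act as reflections. A similar action, on the components of the difference of two convex bodies, underlies the uniqueness theorems of [11, 9]. The two orders turn models into lattice paths, on which convexity can be checked by an automaton of polynomial size.

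## 2. Anchors and a 2SAT relaxation

We begin the proof of Theorem 2. Collinear $G$-convex sets are empty or have the form $G\cap[p,q]$, so they can be checked directly. From now on, a *solution* is a non-collinear $G$-convex set with the prescribed X-rays.

We may assume that every $f_d$ is nonzero on at least two lines and that $f_d(s)\le |G\cap\ell_d^{-1}(s)|$ for all $s$. Let $S_d$ be the closed strip between the first and last lines on which $f_d$ is nonzero. Deleting the points of $G$ outside $\bigcap_d S_d$ does not change the solutions, so assume there are none.

Fix an ordering of $G$. The *anchors* of a solution $F$ are:

- for each $d$, the first points $p_d^-$ and $p_d^+$ of $F$ on the two boundary lines of $S_d$;
- the first point $p_0$ of $F$ not on the line $p_1^-p_1^+$.

There are at most $N^{2m+1}$ possible anchor tuples, and they partition the solutions. Fix one tuple. Let $P$ be its convex hull and let $o$ be a rational interior point of $P$.

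The rays from $o$ through $p_d^-$ and $p_d^+$ divide the plane into two open sectors. Within $S_d$ these rays lie in $P$. Hence the sectors split $S_d\setminus P$ into two parts, which we call the *$d$-sides*. Every level line of $\ell_d$ in $S_d$ meets $P$, and its two parts outside $P$ lie in different $d$-sides.

For $u,w\in G\setminus P$, write $u\triangleright w$ if $w\in\operatorname{conv}(P\cup\{u\})$.

**Lemma 3.** Fix $d$ and let $u,w\in G\setminus P$.

(a) If $u\triangleright w$, then the segment $[u,w]$ lies in one $d$-side.

(b) Suppose that $u,w$ lie in the same $d$-side and that neither $u\triangleright w$ nor $w\triangleright u$. Then $\ell_d(u)\ne\ell_d(w)$. On one $d$-side, the $\ell_d$-order of every such pair agrees with its angular order about $o$ within the sector. On the other $d$-side it is opposite.

*Proof.* (a) We have $w\in[p,u]$ for some $p\in P$. If $[w,u]$ met $P$, convexity would give $w\in P$. So this segment is a connected subset of $S_d\setminus P$.

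(b) If $\ell_d(u)=\ell_d(w)$, one point lies between the other and $P$, contrary to the hypothesis. Both points are vertices of $H=\operatorname{conv}(P\cup\{u,w\})$. The points $p_d^\pm$ minimize and maximize $\ell_d$ on $H$. So, going counterclockwise, $\ell_d$ is nondecreasing on one boundary arc between them and nonincreasing on the other. Boundary order is angular order because $o$ is interior to $H$. ∎

Define a 2SAT formula $\Phi$ with a variable $x_u\in\{0,1\}$ for each $u\in G$.

**(A) Anchors.** Set $x_u=1$ for $u\in G\cap P$. Set $x_u=0$ for every point that is eligible to be one of the anchors and precedes that anchor in the ordering.

**(B) Corners.** Require $x_u\le x_w$ whenever $u\triangleright w$.

**(C) Line sums.** For each line $\lambda=\ell_d^{-1}(s)$ meeting $G$, put $h=f_d(s)-|G\cap P\cap\lambda|$. Reject the tuple if $h<0$. List the points of $G\cap\lambda$ in the two $d$-sides as $a_1,a_2,\dots$ and $b_1,b_2,\dots$, going outward from $P$. Require
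$$x_{a_i}=1-x_{b_{h+1-i}}\quad(1\le i\le h),\qquad x_{a_i}=x_{b_i}=0\quad(i>h).$$
Variables of nonexistent points are read as $0$.

A *model* is a subset of $G$ whose indicator vector satisfies $\Phi$. A solution with the chosen anchors contains initial segments of the two lists in (C), of total length $h$, so it is a model. Conversely, every model has the prescribed X-rays and anchors. Therefore **the solutions with these anchors are exactly the $G$-convex models.** By (A) and (B), every model $F$ satisfies
$$u\in F\ \Longrightarrow\ G\cap\operatorname{conv}(P\cup\{u\})\subseteq F.\tag{1}$$

Using 2SAT [2], test whether $\Phi$ is satisfiable. If it is, compute the set $U$ of points whose variables take both values among the models. All other variables are *constant*. If $U=\emptyset$, test the single model directly. Assume from now on that $U\neq\emptyset$.

For each $d$, condition (C) pairs every $u\in U$ with a point $\sigma_d u\in U$. The involution $\sigma_d$ preserves $\ell_d$ and exchanges the $d$-sides, and every model satisfies
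$$x_{\sigma_d u}=1-x_u.\tag{2}$$

A clause containing a constant variable is already satisfied by the constants, since otherwise it would force a variable of $U$. So an assignment on $U$ gives a model exactly when it satisfies (2) and the constraints (B) within $U$.

## 3. Two linear orders

We first unroll the angle about $o$. Let $V$ be the set of pairs consisting of a point of $U$ and a real value $\theta$ of its polar angle. Elements of $V$ inherit the variables and positions of their underlying points.

For each $d$, list all real values of the polar angles of $p_d^\pm$ as
$$\dots<c_{d,-1}<c_{d,0}<c_{d,1}<\cdots.$$
The *block* $B_{d,j}$ consists of the $u\in V$ with $c_{d,j}<\theta(u)<c_{d,j+1}$. It is a copy of the part of $U$ in one $d$-side, and the two sides alternate with $j$.

For $k\in\mathbb Z$, let $\sigma_{d,k}$ be the involution of $V$ that acts as $\sigma_d$ on underlying points and sends each $B_{d,j}$ to $B_{d,2k-1-j}$. Let $\Gamma$ be the group generated by these involutions. Call an element *even* or *odd* according to the length of a word representing it. By (2),
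$$x_{gu}=x_u\ \text{ for even } g,\qquad x_{gu}=1-x_u\ \text{ for odd } g.\tag{3}$$
In particular, parity is well defined. The shift $\tau$ that adds $2\pi$ to every angle equals $\sigma_{1,1}\sigma_{1,0}$, so it is even.

Write $u\to w$ if $u,w$ lie in a common block and $u\triangleright w$. A *link* is an ordered pair $(gu,gw)$ with $g$ even, or $(gw,gu)$ with $g$ odd, where $u\to w$. Let $\sqsubseteq$ be the reflexive and transitive closure of the links. By (B) and (3),
$$u\sqsubseteq w\ \Longrightarrow\ x_u\le x_w\text{ in every model}.\tag{4}$$

The word "incomparable" will always refer to $\sqsubseteq$. Elements with equal angles are joined by an arrow, so incomparable elements have different angles. Define
$$u\prec w\quad\Longleftrightarrow\quad u,w\text{ are incomparable and }\theta(u)<\theta(w).$$

**Lemma 4.**

(a) If $g$ is odd, then $u$ and $gu$ are incomparable.

(b) Every $\sigma_{d,k}$ reverses both $\sqsubseteq$ and $\prec$.

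(c) The relation $\prec$ is transitive.

*Proof.* (a) Otherwise (3) and (4) would make $x_u$ constant.

(b) Reversal of $\sqsubseteq$ follows from the definition of links. Hence incomparability is preserved. Let $u\prec w$. If they lie in different $d$-blocks, their angular order is reversed by the definition of $\sigma_{d,k}$. If they lie in the same $d$-block, apply Lemma 3(b) to the pair and to its image. The values of $\ell_d$ are unchanged and the side changes, so the angular order is reversed.

(c) Let $u\prec w\prec v$. It suffices to show that $u,v$ are incomparable. Suppose instead that a directed chain of links joins them. Every member of the chain is incomparable with $w$, since otherwise $w$ would be comparable with $u$ or $v$. So some link of the chain has one end $\prec w$ and the other end $\succ w$.

By (b), we can apply an element of $\Gamma$ to obtain an arrow $a\to b$ and an element $w'$ that is incomparable with both ends and has angle strictly between theirs. All three lie in a common block. By Lemma 3(a), the segment $[a,b]$ stays in the corresponding sector. It therefore meets the ray from $o$ through $w'$, at a point $q$. Since $b\in[p,a]$ for some $p\in P$, we have
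$$q\in\operatorname{conv}(P\cup\{a\}),\qquad b\in\operatorname{conv}(P\cup\{q\}).$$
If $w'\in[o,q]$, then $a\to w'$. Otherwise $q\in[o,w']$, and then $w'\to b$. Both cases contradict incomparability. ∎

A *class* is an equivalence class of the relation $u\sqsubseteq w\sqsubseteq u$. Following the construction of Dushnik and Miller [8], define
$$u\le_1 w\iff u\sqsubseteq w\text{ or }u\prec w,\qquad u\le_2 w\iff w\sqsubseteq u\text{ or }u\prec w.$$

**Lemma 5.** Both relations induce linear orders on the classes, and every $\sigma_{d,k}$ reverses both. Moreover,
$$u\prec w\iff u<_1w\text{ and }u<_2w,\qquad u\sqsubseteq w\iff u\le_1w\text{ and }w\le_2u.\tag{5}$$
If $u\in B_{d,j}$ and $w\in B_{d,k}$ with $j<k$, then $u\prec w$.

*Proof.* Both relations are total, and their ties are exactly the classes. For transitivity of $\le_1$, only the mixed cases need checking. Suppose $u\sqsubseteq w\prec v$. Then $v\sqsubseteq u$ would give $v\sqsubseteq w$, while $v\prec u$ would give $w\prec u$. Both are impossible, so $u\le_1v$. The other mixed case and the argument for $\le_2$ are symmetric. Reversal follows from Lemma 4(b), and (5) follows from the definitions.

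For the last claim, put $g=\sigma_{d,k}$. By Lemma 4(a) and the positions of the blocks, $u\prec gu$ and $gw\prec w$. If $w\le_i u$, then
$$gu\le_i gw<_i w\le_i u<_i gu,$$
which is absurd. Hence $u<_iw$ for both $i$. ∎

Thus every block is a finite union of classes, and for each $d$ the blocks occur in their natural order in both $\le_1$ and $\le_2$. Number the classes by consecutive integers in each order, so that $B_{1,0}$ starts at $1$. Call the resulting ranks $r_1$ and $r_2$.

The set $\bigcup_{j<k}B_{d,j}$ is an initial segment of both orders, and it differs from $\bigcup_{j<0}B_{1,j}$ by finitely many classes. It therefore equals both $\{r_1\le n_{d,k}\}$ and $\{r_2\le n_{d,k}\}$, for the same integer $n_{d,k}$. The map $\sigma_{d,k}$ reverses the orders and exchanges this segment with its complement. Consequently
$$r_i(\sigma_{d,k}u)=2n_{d,k}+1-r_i(u)\qquad(i=1,2).$$

Let $K=n_{1,2}$, the number of classes in $B_{1,0}\cup B_{1,1}$. Let $L$ be the greatest common divisor of all the $n_{d,k}$. Then $L\mid K$ and $1\le K\le N$. Since $n_{1,0}=0$, the group $\Gamma$ acts on both ranks simultaneously by exactly the maps
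$$r\mapsto r+2jL\ \ (\text{even elements}),\qquad r\mapsto 2jL+1-r\ \ (\text{odd elements}),\qquad j\in\mathbb Z.\tag{6}$$

These data are computable in polynomial time. Indeed, $\sqsubseteq$ is $\tau$-invariant and holds only within blocks $B_{1,j}$, so it is determined by its projection to $U$. This projection is the smallest preorder on $U$ that contains $\triangleright$ and is reversed by every $\sigma_d$. It is found by a closure computation on at most $N^2$ pairs. Angular comparisons then give the ranks and the numbers $n_{d,k}$, which satisfy $n_{d,k+2}=n_{d,k}+K$.

## 4. Models as lattice paths

Give each class the *mark* $(r_1-\frac12,\ r_2-\frac12)$, the centre of a unit cell in an auxiliary plane. Define the *tiles* $T_j=[jL,(j+1)L]^2$.

Every mark lies in a tile. To see this, take an odd $g$ acting as $r\mapsto2jL+1-r$. By Lemma 4(a), for either $i$ the condition $r_i(u)\le jL$ is equivalent to $u\prec gu$.

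By (3) and (6), the half-turn about $(jL,jL)$ maps marks to marks and complements their values in every model.

**Proposition 6.** Restriction to $T_0$ is a bijection from the models to the $\sqsubseteq$-monotone $0/1$ assignments on the classes in $T_0$.

*Proof.* Restrictions are monotone by (4). By (6), each class is the image of a unique class in $T_0$ under a unique map of the form (6). So every assignment on $T_0$ has a unique extension to $V$ satisfying (3).

Suppose the assignment is monotone. By Lemma 4(b), the extension is monotone within every tile. Classes in different tiles are incomparable by (5). The extension is $\tau$-invariant, so it defines an assignment on $U$, and this assignment satisfies (2). It also satisfies (B), because every relation $u\triangleright w$ in $U$ lifts to an arrow by Lemma 3(a). Hence it gives a model. ∎

A *path* is a sequence of integer points with steps $(1,0)$ and $(0,1)$. A single vertex is allowed. A path is *tight* if, whenever a north step is followed by an east step, the unit cell bounded by these two steps contains a mark.

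Consider the rectangle spanned by the endpoints of a tight path. Within it, the region below the path consists of the marked cells below the path and all cells weakly to their lower right. This gives the following fact.

> (∗) A tight path is determined by its endpoints and by the set of marks below it in their rectangle. It is easily computed from these data.

By (5), the monotone assignments on $T_0$ are the sets of marks in $T_0$ that are closed under moving right and down. For such a set, take all cells of $T_0$ weakly to the lower right of one of its cells. The upper left boundary of this region gives a tight path with exactly the given marks below it. Together with (∗), this shows that **models correspond bijectively to tight paths $\gamma$ from $(0,0)$ to $(L,L)$.**

Extend $\gamma$ to a path $\gamma^*$ from $(0,0)$ to $(K,K)$. Its part in $T_j$ is the image of its part in $T_{j-1}$ under the half-turn about $(jL,jL)$. From now on, identify $U$ with $B_{1,0}\cup B_{1,1}$, so that each point of $U$ has one mark in $[0,K]^2$. Then $x_u=1$ exactly when the mark of $u$ is below $\gamma^*$.

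**Lemma 7.** A subpath of $\gamma^*$ can be computed in polynomial time from its endpoints and the values of the marks in the rectangle they span.

*Proof.* Cut the subpath at the points $(jL,jL)$ between its endpoints. Each part is tight, or becomes tight after a half-turn that maps its tile to $T_0$. Apply (∗) to each part. ∎

## 5. Convexity as avoidance of subpaths

Let $\mathcal R$ be the family of unions of two open half-planes, each bounded by a line through two points of $G$. Then $|\mathcal R|\le N^4$.

The next lemma says that a narrowest failure of convexity has a short description. For lattice boundary words, a related fact is Provençal's description of minimal non-convex words [13].

**Lemma 8.** Let $F$ be a model that is not $G$-convex. Then there are points $a,b\in F$ and $z\in G\setminus F$, all in one $1$-side, and a region $R\in\mathcal R$, such that:

(i) $\ell_1(a)<\ell_1(z)<\ell_1(b)$ and $z\in\operatorname{conv}(P\cup\{a,b\})$;

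(ii) $F\cap W=R\cap W$, where $W$ is the set of points $w\in G$ in that side with $\ell_1(a)<\ell_1(w)<\ell_1(b)$.

*Proof.* Take $z\in(G\cap\operatorname{conv}F)\setminus F$. Use $X=\ell_1$ as horizontal coordinate, and orient the vertical axis so that $z$ lies above $P$. Let $G^+$ be the set of points of $G$ above $P$.

Call a triple $(a,z,b)$ in $G^+$ a *defect* if $a,b\in F$, $z\notin F$, $X(a)<X(z)<X(b)$, and $z$ is on or below $[a,b]$. Every defect satisfies (i).

A defect exists. Let $q$ be the highest point of $\operatorname{conv}F$ on the vertical line through $z$, so that $z\in\operatorname{conv}(P\cup\{q\})$. By (1), $q\notin F$. Hence $q$ is interior to a nonvertical upper edge $[a,b]$ of $\operatorname{conv}F$. If either endpoint were in $P$, then (1) applied to the other would give $z\in F$. Thus $a,b\in G^+$.

Now choose a defect $(a,z,b)$ minimizing $X(b)-X(a)$, and put $Z=W\setminus F$. Among the lines joining $a$ to a point of $Z$, let $\lambda_a$ have least slope, attained at $z_a\in Z$. Among the lines joining $b$ to a point of $Z$, let $\lambda_b$ have greatest slope, attained at $z_b\in Z$. All of $Z$ lies on or above both lines. Since $z\in Z$,
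$$\operatorname{slope}\lambda_a\le\operatorname{slope}(ab)\le\operatorname{slope}\lambda_b.$$

If the slopes are equal, the lines coincide and we take $z_a=z_b$. Otherwise, view the lines as functions of $X$. Their difference $\lambda_a-\lambda_b$ is strictly decreasing, nonnegative at $X(z_a)$, and nonpositive at $X(z_b)$. In either case $X(z_a)\le X(z_b)$.

Let $R$ be the set of points strictly below at least one of the two lines. It misses $Z$, so $R\cap W\subseteq F$.

Conversely, suppose $w\in F\cap W$ lies on or above both lines. We have $X(w)\ge X(z_a)$ or $X(w)\le X(z_b)$, and by symmetry we may assume the former. If $X(w)=X(z_a)$, then $z_a$ lies between $w$ and $P$, contradicting (1). If $X(w)>X(z_a)$, then $(a,z_a,w)$ is a narrower defect, again a contradiction. This proves (ii). ∎

We return to the auxiliary plane. A vertex *decides* a mark if the mark lies to its lower right or upper left. If $\gamma^*$ passes through the vertex, the mark has value $1$ in the first case and $0$ in the second.

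A path $\rho$ in $[0,K]^2$ thus defines a partial assignment on $G$. It consists of the constants and the values decided by the vertices of $\rho$. Call $\rho$ *bad* if some point assigned $0$ lies in the convex hull of the points assigned $1$. This can be tested in polynomial time. If $\gamma^*$ contains a bad subpath, its model is not $G$-convex.

**Proposition 9.** One can compute in polynomial time a list of $O(N^8)$ bad paths such that, for every model that is not $G$-convex, $\gamma^*$ contains a path on the list.

*Proof.* Try every pair of integer endpoints in $[0,K]^2$ and every $R\in\mathcal R$. Give a mark in the spanned rectangle the value $1$ if its class has a point in $R$, and $0$ otherwise. Run the procedure of Lemma 7. If it produces a bad path, put that path on the list.

Let $F$ be a model that is not $G$-convex, and take $a,z,b,R,W$ from Lemma 8. Put $A=\{a,z,b\}\cap U$. The anchors are constants of value $1$. So by (i), every subpath of $\gamma^*$ that decides the marks of $A$ is bad. All bad single vertices are on the list, which settles the case $A=\emptyset$.

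Let $\gamma^*(t)$ be the vertex with coordinate sum $t$. Fix $u\in A$. As $t$ increases, $\gamma^*(t)$ is first to the lower left of the mark of $u$, then decides it for $t$ in an interval $[s_u,e_u]$, and is afterwards to its upper right. The interval is nonempty because a step changes only one coordinate. Choose $u,v\in A$ with
$$t_1=e_u=\min_{y\in A}e_y,\qquad t_2=s_v=\max_{y\in A}s_y.$$

If $t_2\le t_1$, the single vertex $\gamma^*(t_1)$ decides all of $A$, and we are done. Otherwise $[t_1,t_2]$ meets every interval $[s_y,e_y]$. So the subpath $\rho$ from $\gamma^*(t_1)$ to $\gamma^*(t_2)$ is bad. We show that it is on the list.

Let $w\in U$ have its mark in the rectangle spanned by $\rho$. The vertex $\gamma^*(t_1+1)$ is to the upper right of the mark of $u$. Hence, coordinatewise,
$$\gamma^*(t_1)\ge(r_1(u)-1,\ r_2(u)-1),$$
and so $r_i(w)\ge r_i(u)$ for both $i$. The vertex $\gamma^*(t_1)$ decides the mark of $u$ but not that of $w$. The classes are therefore different, and both inequalities are strict. By (5), $u\prec w$. Symmetrically, $w\prec v$.

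The elements $u,v$ lie in the same block $B_{1,j}$, so $w$ does too. By Lemma 3(b), $\ell_1(w)$ lies strictly between $\ell_1(u)$ and $\ell_1(v)$. Therefore $w\in W$, and (ii) gives $w\in F\iff w\in R$.

So $R$ gives the correct value to every mark in the rectangle. By Lemma 7, the procedure produces $\rho$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** Fix an anchor tuple. The vertex $\gamma^*(t)$ is the image of $\gamma(\varphi(t))$ under a known isometry, where $\varphi(t)$ is the distance from $t$ to $4L\mathbb Z$. The map $\varphi$ sends integer intervals to integer intervals.

Consequently, the condition that $\gamma^*$ contains a given path $\rho$ prescribes an interval of consecutive vertices of $\gamma$. Either these prescriptions are inconsistent, or they say exactly that $\gamma$ contains one particular subpath.

Convert the list of Proposition 9 in this way, discarding the inconsistent entries. Add the $O(L^2)$ two-step paths that violate tightness. We obtain a family $\mathcal F$ of polynomial total length. The solutions with the chosen anchors correspond bijectively to the paths from $(0,0)$ to $(L,L)$ that contain no member of $\mathcal F$.

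We count these paths with the pattern-matching automaton of Aho and Corasick [1]. Regard a path as a word whose letters are its vertices. The state of a prefix consists of its last vertex and its longest suffix that is a prefix of a word in $\mathcal F$. The state and the next letter determine the next state. They also determine whether a forbidden word has just been completed, and we delete such transitions.

There are polynomially many states. The transition graph is acyclic because the coordinate sum increases. Dynamic programming counts the accepted paths, and the stored counts let us recover the $j$-th one. All counts have $O(N)$ bits.

Finally, sum over the at most $N^{2m+1}$ anchor tuples and include the collinear sets. ∎

**Proof of Theorem 1.** Let $G_0$ be the set of lattice points $p$ with $f_1(\ell_1(p))>0$ and $f_2(\ell_2(p))>0$. It has polynomial size and contains every lattice set with the prescribed X-rays. Its convex hull may contain exponentially many lattice points, but we need only a few of them.

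For every segment or nondegenerate triangle with vertices in $G_0$, choose one non-vertex lattice point in it, if there is one. Call this point its *witness*. Witnesses can be found in polynomial time:

- For a segment, use a greatest common divisor.
- Translate a triangle to have vertices $0,p,q$. If $|\det(p,q)|=1$, there is no witness. Otherwise some standard basis vector lies outside $\mathbb Zp+\mathbb Zq$. Reduce it modulo this lattice to $w=sp+tq\ne0$ with $0\le s,t<1$. Take $w$ if $s+t\le1$, and $p+q-w$ otherwise.

Let $G$ consist of $G_0$ and all witnesses. We claim that a set $F\subseteq G_0$ is a convex lattice set if and only if it is $G$-convex. One direction is immediate. For the other, suppose $\operatorname{conv}F$ contains a lattice point outside $F$. Choose an inclusion-minimal segment or triangle with vertices in $F$ that contains such a point. It contains no non-vertex point of $F$, since otherwise it could be subdivided. Its witness therefore lies in $(G\cap\operatorname{conv}F)\setminus F$, which proves the claim.

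For $m\le7$, Theorem 2 now gives a polynomial algorithm. For $m>7$, run it on the first seven directions. By Gardner and Gritzmann [9, Theorem 5.7], two convex lattice sets with equal X-rays in seven pairwise nonparallel lattice directions coincide. So there is at most one candidate, and we check its remaining X-rays. ∎

## 7. Two extensions

**Point sources.** A discrete point X-ray [7] counts the points on each line through a given source. Theorem 2 remains true if some or all directions are replaced by rational sources outside $\operatorname{conv}G$.

Replace $S_d$ by the part of $\operatorname{conv}G$ between the two extreme lines with nonzero count. The directions enter the geometry only through the definition of the sides, condition (C), and Lemmas 3 and 8. Each of these concerns one direction at a time. For any one source, there is a projective map, regular on $\operatorname{conv}G$, that makes its lines parallel. On $\operatorname{conv}G$ this map preserves segments, convex hulls and half-planes. It also preserves the cyclic order about $o$, up to reversal. So those statements hold for sources, and the rest of the proof is unchanged.

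**Connected solutions.** Chrobak and Dürr consider only connected sets and the two axis directions. In that setting they close by asking about convex polyominoes, that is, convex lattice sets connected by horizontal and vertical unit steps. These too can be reconstructed and counted in polynomial time. It suffices to test one solution per anchor tuple, because the solutions with given anchors are either all connected or all disconnected.

This is clear if an empty row separates nonempty rows. Otherwise a disconnected solution $F$ has two consecutive nonempty rows with no common column. After a reflection and a translation, row $0$ ends at $(0,0)$ and row $1$ lies in $x\ge1$.

A lattice point belongs to a convex lattice set if each of its four closed quadrants meets the set. Applying this to $(0,1)$ and $(1,0)$ shows that $F$ avoids
$$Q=\{x\le0,\ y\ge1\}\quad\text{and}\quad Q'=\{x\ge1,\ y\le0\}.$$

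Let $F'$ be a connected solution with the same anchors. It meets both $\{x,y\le0\}$ and $\{x,y\ge1\}$, so it meets $Q\cup Q'$. The X-rays give $|F'\cap Q|=|F'\cap Q'|$, so it meets both. The quadrant criterion now gives $\{0,1\}^2\subseteq F'$.

Hence row $0$ and column $1$ each contain at least two points. So $F$ contains $(-1,0)$, $(0,0)$ and some $(1,y)$ with $y\ge2$. Convexity gives $(0,1)\in F$, a contradiction.
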